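\documentclass[11pt]{amsart}
\usepackage{amssymb,longtable}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def \P {\mathbb{P}}
\def \C {\mathbb{C}}
\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}
\def \ch {\hat{c}}
\def \le {\leqslant}
\def \ge {\geqslant}

\title{Phantom weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a regular system of weights, in any number of variables,
comes from an isolated singularity if its central charge is less
than~$8/3$, and that this bound is optimal. We also determine all regular
systems of four weights that do not come from an isolated singularity.
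\end{abstract}

\maketitle

The ground field is $\C$ throughout.

\section{Introduction}
\label{section:intro}

Let $a_1,\ldots,a_n$ and $d$ be positive integers such that $a_i<d$ for
every $i$. We call $W=(a_1,\ldots,a_n;d)$ a weight system. Put
$\mathrm{wt}(x_i)=a_i$, and let
$$
\phi\big(x_1,\ldots,x_n\big)\in\C\big[x_1,\ldots,x_n\big]
$$
be a general quasihomogeneous polynomial of degree $d$. Its partial
derivatives have degrees
$$
b_i=d-a_i.
$$

\begin{definition}
\label{definition:realizable}
The system $W$ is realizable if the origin is an isolated critical point
of $\phi$.
\end{definition}

If $W$ is realizable, then the Hilbert series of the Milnor algebra of
$\phi$ is
$$
P_W(t)=\prod_{i=1}^{n}\frac{1-t^{b_i}}{1-t^{a_i}},
$$
so that this rational function is a polynomial.

\begin{definition}[{cf. \cite{Sa87}}]
\label{definition:regular}
The system $W$ is regular if $P_W(t)$ is a polynomial.
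\end{definition}

\begin{remark}
\label{remark:regular}
Counting cyclotomic factors, we see that $W$ is regular if and only if
every positive integer divides at least as many of the numbers
$b_1,\ldots,b_n$ as of the numbers $a_1,\ldots,a_n$.
\end{remark}

It is a classical problem to decide which regular systems are realizable.
With few variables, all of them are.

\begin{theorem}[{\cite[Theorem~3]{Sa87}, see also \cite{HeKu12}}]
\label{theorem:Saito}
Suppose that $n\le 3$ and $W$ is regular. Then $W$ is realizable.
\end{theorem}

We say that $W$ is a \emph{phantom} if it is regular but not realizable.

\begin{example}[{Ivlev, see \cite[\S12.3]{AGV}}]
\label{example:Ivlev}
The system $(1,24,33,58;265)$ is a phantom.
\end{example}

Phantoms exist because realizability depends on semigroups, while
regularity depends only on common divisors. For a non-empty subset
$J\subseteq\{1,\ldots,n\}$, put
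$$
S_J=\sum_{j\in J}\Z_{\ge 0}a_j,\qquad
K(J)=\Big\{k\in\{1,\ldots,n\}\ \Big\vert\ b_k\in S_J\Big\}.
$$
We call $J$ an \emph{obstruction} if $|K(J)|<|J|$.

\begin{theorem}[{\cite[Remarque~1.13]{Ko76}, \cite[Theorem~2.2]{HeKu12}}]
\label{theorem:Kouchnirenko}
The system $W$ is realizable if and only if it has no obstructions.
\end{theorem}

Hertling and Zilke asked for phantoms other than Ivlev's, and remarked
that they are hard to find (see \cite[Problem~4]{HeZi19}). A computer
search in \cite{HeMa22} later gave examples with four weights and small
degree, such as $(1,10,16,27;81)$. We are not aware of a description of all
phantoms with four weights, or of an analogue of
Theorem~\ref{theorem:Saito} for $n\ge 4$. In this paper we give both.

Recall that the central charge of $W$ is the number
$$
\ch(W)=\sum_{i=1}^{n}\Big(1-\frac{2a_i}{d}\Big).
$$
It is less than $1$ for simple singularities, and equals $1$ for simple
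elliptic ones. If $\sum a_i=d$, then it is the dimension of the
Calabi--Yau hypersurface $\phi=0$ in $\P(a_1,\ldots,a_n)$. Our main result
is proved in Section~\ref{section:bound}.

\begin{theorem}
\label{theorem:main}
Suppose that $W$ is regular and $\ch(W)<8/3$. Then $W$ is realizable.
\end{theorem}

There is no restriction on $n$ here. The constant cannot be increased,
because the phantom $(1,10,16,27;81)$ has central charge $8/3$.

\begin{corollary}
\label{corollary:surfaces}
Suppose that one of the following holds:
\begin{itemize}
\item $n=4$ and $\sum a_i>2d/3$,
\item $n=5$ and $\sum a_i>7d/6$,
\item $n=6$ and $\sum a_i>5d/3$.
\end{itemize}
Then $\P(a_1,\ldots,a_n)$ contains a quasismooth hypersurface of degree $d$
if and only if $P_W(t)$ is a polynomial.
\end{corollary}

The first case contains the whole range $\sum a_i\ge d$, where one finds the
del Pezzo hypersurfaces of \cite{JoKo01}, the rational threefold
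singularities of \cite{YauYu03}, and Reid's $95$ families of K3 surfaces
(see \cite{IF00}). The third case contains the weighted analogues of the
cubic fourfold, for which $\sum a_i=2d$.

\begin{remark}
\label{remark:CY}
The same assertion is false for Calabi--Yau threefolds. Indeed, the system
$(1,10,16,27,27;81)$ is regular, and the weights $10$ and $16$ form an
obstruction.
\end{remark}

Now let $n=4$. Dividing the weights and the degree by a common factor
affects neither regularity nor realizability. In
Section~\ref{section:four} we prove the following result, which settles
\cite[Problem~4]{HeZi19} for four weights in all degrees.

\begin{theorem}
\label{theorem:four}
Suppose that $n=4$ and $\gcd(a_1,\ldots,a_4,d)=1$. Then $W$ is a phantom if
and only if, up to the order of the weights,
$$
W=\big(pg,\ qg,\ z,\ w;\ z+pqg\big)
$$
for some positive integers $p$, $q$, $c$, $g$, $z$, $w$ such that
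\begin{itemize}
\item[(A)] $\gcd(p,q)=1$ and $c\notin\Z_{\ge 0}p+\Z_{\ge 0}q$,
\item[(B)] $w-z=g(pq-c)$, where $g\ge 2$ and $\gcd(g,z)=1$,
\item[(C)] $w$ divides one of the numbers $c$, $c-p$, $c-q$,
\item[(D)] $z$ divides one of the numbers $c$, $pq$, $p(q-1)$, $q(p-1)$,
\item[(E)] $\gcd(z,w)$ divides either $pq$ or $\gcd(p-1,q-1)$.
\end{itemize}
\end{theorem}

Ivlev's system corresponds to $(p,q,c,g,z,w)=(8,11,69,3,1,58)$.

\begin{example}
\label{example:series}
For $g\ge 2$, put $p=g+2$, $q=g^2+3g+3$, $z=1$ and $w=c=pq-p-q$. We obtain
the infinite series of phantoms
$$
\Big(1,\ g^2+2g,\ g^3+3g^2+3g,\ g^3+4g^2+5g+1;\ g^4+5g^3+9g^2+6g+1\Big).
$$
\end{example}

\begin{corollary}
\label{corollary:extremal}
Up to scaling and the order of the weights, there are exactly ten phantoms
with $n=4$ and $\ch(W)=8/3$. They are listed in Table~\ref{table:1}.
\end{corollary}

The bound is also attained with more weights.

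\begin{example}
\label{example:six}
Let $W=(5,8,9,15,18,20;45)$. Then $\ch(W)=8/3$ and
$$
\big(b_1,\ldots,b_6\big)=\big(40,37,36,30,27,25\big).
$$
Every weight divides some $b_i$. The only integers $m>1$ that divide two or
more weights are $2$, $3$, $4$, $5$ and $9$, and they satisfy the condition
of Remark~\ref{remark:regular}. Thus $W$ is regular. The semigroup
generated by $8$, $18$ and $20$ contains $36$ and $40$, and no other $b_i$.
Thus $W$ is a phantom.
\end{example}

\begin{remark}
\label{remark:positivity}
By Theorem~\ref{theorem:main}, the polynomial $P_W(t)$ of a regular system
with $\ch(W)<8/3$ has non-negative coefficients. We do not decide whether
this holds for all regular systems, and we do not classify the phantoms
with $n\ge 5$.
\end{remark}

Both theorems are derived from Theorem~\ref{theorem:technical}, which
relates the central charge carried by an obstruction to the Frobenius
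number of its semigroup.

\section{Technical result}
\label{section:technical}

We first get rid of large weights.

\begin{lemma}
\label{lemma:reduction}
Suppose that $W$ is a phantom and $a_i\ge d/2$ for some $i$. Then there is
a phantom with fewer weights and the same central charge.
\end{lemma}

\begin{proof}
If $a_i=d/2$, delete this weight. If $a_i>d/2$, choose $j$ such that $a_i$
divides $b_j$. Then $a_i=b_j$ and $j\ne i$, and we delete both $a_i$ and
$a_j$. In either case $P_W(t)$ and $\ch(W)$ do not change. If the new
system were empty or realizable, we could realize $W$ by adding the
monomial $x_i^2$ or $x_ix_j$, respectively.
\end{proof}

In the rest of this section we assume that $W$ is a phantom and
\begin{equation}
\label{equation:small}
a_i<\frac{d}{2}<b_i<d\quad\text{for every $i$}.
\end{equation}
For $I\subseteq\{1,\ldots,n\}$, put $\ch(I)=\sum_{i\in I}(1-2a_i/d)$. All
summands are positive, so that $\ch(I)\le\ch(W)$.

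Let $J$ be an obstruction that is minimal with respect to inclusion. Put
$$
r=|J|,\qquad K=K(J),\qquad g=\gcd\big(a_j\ \vert\ j\in J\big),\qquad
\delta=\sum_{k\in K}b_k-\sum_{j\in J}a_j.
$$
For $\mu\in\R^J$, put $\deg\mu=\sum_{j\in J}\mu_ja_j$. A
\emph{factorization} of an integer $s$ is a vector $\mu\in\Z_{\ge 0}^J$ of
degree $s$. A \emph{gap} is a multiple of $g$ that does not lie in $S_J$.

\begin{theorem}
\label{theorem:technical}
The following assertions hold.
\begin{itemize}
\item[(i)] One has $r\ge 2$, $|K|=r-1$, $J\cap K=\varnothing$ and
$d\notin S_J$.
\item[(ii)] One has $\ch(J\cup K)=1+2\delta/d$.
\item[(iii)] There is an index $l$ such that $b_l$ is a gap.
\item[(iv)] Every gap is at most $\delta$.
\item[(v)] If an integer $s$ has two different factorizations, then every
gap is less than $\delta+s-d/2$.
\end{itemize}
\end{theorem}

We need two lemmas. The first is a known bound for the Frobenius number
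(cf. \cite{HeKunz71}, \cite{De76}). We prove it by a covering argument in
the spirit of \cite{Ka92}.

\begin{lemma}
\label{lemma:covering}
For $1\le i\le r-1$, let $\mu_i$ and $\mu_i'$ be factorizations of an
integer $s_i$. Suppose that the vectors $\mu_i-\mu_i'$ are linearly
independent. Then every gap is at most $\sum_i s_i-\sum_{j\in J}a_j$.
\end{lemma}

\begin{proof}
Let $m$ be a multiple of $g$ such that $m>\sum_i s_i-\sum_{j\in J}a_j$.
Then there is a real number $\varepsilon>0$ such that the vector
$$
\eta=\sum_i\mu_i'+(\varepsilon-1)\cdot(1,\ldots,1)
$$
has degree $m$. Choose $\xi\in\Z^J$ of degree $m$. The vectors
$\mu_i-\mu_i'$ span the hyperplane $\deg=0$, so that
$$
\xi-\eta=\sum_i\theta_i\big(\mu_i-\mu_i'\big)
$$
for some $\theta_i\in\R$. Subtracting from $\xi$ an integral combination of
these vectors, we may assume that $0\le\theta_i<1$. Then
$$
\xi=\sum_i\Big(\theta_i\mu_i+(1-\theta_i)\mu_i'\Big)
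+(\varepsilon-1)\cdot(1,\ldots,1).
$$
The coordinates of $\xi$ are integers greater than $-1$. Hence $m\in S_J$.
\end{proof}

The second lemma uses the dimension count that underlies
Theorem~\ref{theorem:Kouchnirenko}, together with Rado's theorem
\cite{Ra42}. The latter says that finitely many subsets of a vector space
have linearly independent representatives provided that, for every $m$, any
$m$ of them span a subspace of dimension at least $m$.

\begin{lemma}
\label{lemma:independent}
For every $k\in K$ one can choose factorizations $\mu_k$ and $\mu_k'$ of
$b_k$ so that the vectors $\mu_k-\mu_k'$ are linearly independent.
\end{lemma}

\begin{proof}
For $k\in K$, let $f_k$ be a general linear combination of all monomials of
degree $b_k$ in the variables $x_j$ with $j\in J$. Let $Z\subseteq\C^J$ be
the common zero set of these polynomials. It contains the origin, and it is
invariant under the weighted action of $\C^*$. Since $|K|<|J|$, it has
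positive dimension.

For a non-empty subset $I\subseteq J$, let $T_I\subset\C^J$ be the torus on
which exactly the coordinates indexed by $I$ are non-zero. If $k\in K(I)$,
then $f_k$ defines a general member of a base point free linear system on
$T_I$. If $I\ne J$, then $|K(I)|\ge|I|=\dim T_I$ by the minimality of $J$.
Thus $Z\cap T_I$ is finite. Being $\C^*$-invariant, it is empty. Therefore
$Z\cap T_J\ne\varnothing$.

Take a subset $K'\subseteq K$. Let $\Lambda\subseteq\Z^J$ be the lattice
generated by all differences $\mu-\mu'$, where $\mu$ and $\mu'$ are
factorizations of the same number $b_k$ with $k\in K'$. For $k\in K'$,
divide $f_k$ by one of its monomials. The quotient is a regular function on
the torus $\mathrm{Hom}(\Lambda,\C^*)$, and it defines a general member of
a base point free linear system there. These $|K'|$ functions have a common
zero, namely the image of any point of $Z\cap T_J$. Hence
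$\mathrm{rk}\,\Lambda\ge|K'|$, and Rado's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:technical}]
Every weight divides some $b_k$ by Remark~\ref{remark:regular}, so that
$r\ge 2$. For $j\in J$, the set $K(J\setminus\{j\})$ is contained in $K$
and has at least $r-1$ elements. Thus $|K|=r-1$.

Put $I=J\setminus K$. This set is not empty. Suppose that $k\in K(I)\cap J$.
Then $d$ is the sum of $a_k$ and of at least one weight indexed by $I$. If
$a_i$ is such a summand, then $d-a_i\in S_J$, contrary to $i\notin K$.
Hence $K(I)\subseteq K\setminus J$, which gives
$$
|K(I)|\le|K|-|K\cap J|=|I|-1.
$$
By minimality $I=J$, that is, $J\cap K=\varnothing$ (cf. the proof of
\cite[Lemma~3.3]{HeZi19}). If $d\in S_J$, then $d-a_j\in S_J$ for some
$j\in J$, which we have just excluded. This proves~(i).

By (i), one has
$$
\ch(J\cup K)=2r-1-\frac{2}{d}\Big((r-1)d-\delta\Big)=1+\frac{2\delta}{d},
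$$
which is (ii). By regularity, at least $r$ of the numbers $b_i$ are
divisible by $g$. Only $r-1$ of them lie in $S_J$, which gives (iii).
Assertion (iv) follows from Lemmas~\ref{lemma:covering}
and~\ref{lemma:independent}.

Finally, let $\mu\ne\mu'$ be factorizations of $s$. The vectors provided by
Lemma~\ref{lemma:independent} form a basis of the hyperplane $\deg=0$. For
a suitable $k\in K$, we can replace $\mu_k-\mu_k'$ by $\mu-\mu'$ and still
have a basis. By Lemma~\ref{lemma:covering}, every gap is at most
$\delta-b_k+s$. Since $b_k>d/2$, we get~(v).
\end{proof}

\section{Poincar\'e vs Frobenius}
\label{section:bound}

Here we prove Theorem~\ref{theorem:main}. Suppose that there is a phantom
$W$ with
$$
\ch(W)<\frac{8}{3}.
$$
By Lemma~\ref{lemma:reduction}, we may assume that \eqref{equation:small}
holds. Let $J$ be any minimal obstruction. We keep the notation of
Section~\ref{section:technical}.

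\begin{remark}
\label{remark:partner}
Suppose that $a_i>d/3$. By regularity $a_i$ divides some $b_u$. For every
such $u$ one has $a_i<b_u<3a_i$. Therefore
$$
b_u=2a_i,\qquad a_u=d-2a_i<\frac{d}{3},\qquad
\ch\big(\{i,u\}\big)=1-\frac{a_u}{d}>\frac{2}{3}.
$$
\end{remark}

\begin{lemma}
\label{lemma:gap}
The number $g$ divides $2d$ and does not divide $d$. Moreover, if $b_l$ is
a gap, then
\begin{itemize}
\item $l\notin J\cup K$ and $\ch(J\cup K\cup\{l\})>2$,
\item $a_l>d/3$, and $2a_l=b_v$ for some $v\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
If $g$ divides $d$, then $d$ is a gap by
Theorem~\ref{theorem:technical}(i). Then $\delta\ge d$ and
$\ch(J\cup K)\ge 3$, which is impossible. Thus $g$ does not divide $d$.

Let $b_l$ be a gap. Such an index $l$ exists by
Theorem~\ref{theorem:technical}(iii). Then $l\notin K$. Also $l\notin J$,
because $a_l\equiv d\not\equiv 0\pmod g$. Since $b_l\le\delta$, we have
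\begin{equation}
\label{equation:basic}
\ch\big(J\cup K\cup\{l\}\big)
=1+\frac{2\delta}{d}+\frac{2b_l}{d}-1
\ge\frac{4b_l}{d}=4-\frac{4a_l}{d}>2.
\end{equation}
As $\ch(W)<8/3$, this forces $a_l>d/3$. By Remark~\ref{remark:partner},
there is an index $v\ne l$ such that $b_v=2a_l$. One has
$a_v=d-2a_l\equiv-d\pmod g$, so that $v\notin J$. If $v\notin K$, then
\eqref{equation:basic} gives
$$
\ch(W)\ge\Big(4-\frac{4a_l}{d}\Big)+\Big(\frac{4a_l}{d}-1\Big)=3.
$$
Hence $v\in K$. Then $g$ divides $2a_l$, and so it divides $2d$.
\end{proof}

From now on, we fix $l$ and $v$ as in Lemma~\ref{lemma:gap}.

\begin{lemma}
\label{lemma:parity}
No minimal obstruction contains $l$.
\end{lemma}

\begin{proof}
Let $2^e$ be the largest power of $2$ that divides $d$.
Lemma~\ref{lemma:gap} applies to every minimal obstruction, and it shows
that all weights in such an obstruction are divisible by $2^{e+1}$. In
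particular, $2^{e+1}$ divides $g$. Since $a_l\equiv d\pmod g$, it does not
divide $a_l$.
\end{proof}

For $j\in J$, put $J_j=(J\setminus\{j\})\cup\{l\}$. By
Lemma~\ref{lemma:parity} and the minimality of $J$, the set $J_j$ contains
no minimal obstruction. So it is not an obstruction, that is,
$|K(J_j)|\ge r>|K|$. Choose
$$
k_j\in K(J_j)\setminus K.
$$

\begin{lemma}
\label{lemma:extra}
One has $k_j\notin J\cup K\cup\{l\}$, the weight $a_{k_j}$ is a gap, and
$b_l-a_{k_j}$ is a positive element of $S_{J\setminus\{j\}}$.
\end{lemma}

\begin{proof}
Write $b_{k_j}=ma_l+s$, where $m\in\Z_{\ge 0}$ and
$s\in S_{J\setminus\{j\}}$. Since $2a_l\in S_J$ and $b_{k_j}\notin S_J$,
the number $m$ is odd. Since $3a_l>d$, we get $m=1$. Then $s>0$ by
\eqref{equation:small}, and
$$
b_l=a_{k_j}+s.
$$
As $b_l$ is a gap, so is $a_{k_j}$. In particular, $k_j\notin J$. Also
$k_j\ne l$, because $g$ does not divide $a_l$.
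\end{proof}

\begin{lemma}
\label{lemma:two}
The indices $k_j$, where $j\in J$, are not all equal.
\end{lemma}

\begin{proof}
Suppose that they are all equal to $k$. Put $s=b_l-a_k$. Then $s>0$, and
for every $j\in J$ the number $s$ has a factorization whose $j$-th
coordinate vanishes. Hence it has two different factorizations. Applying
Theorem~\ref{theorem:technical}(v) to the gap $b_l$, we get
$\delta>a_k+d/2$. Then
$$
\ch(W)\ge\ch\big(J\cup K\cup\{k\}\big)
=2+\frac{2(\delta-a_k)}{d}>3,
$$
which is a contradiction.
\end{proof}

An index whose weight is at most $d/3$ contributes at least $1/3$ to
$\ch(W)$. Since $\ch(J\cup K\cup\{l\})>2$, there is at most one such index
outside $J\cup K\cup\{l\}$. By Lemmas~\ref{lemma:extra}
and~\ref{lemma:two}, we can therefore find $k=k_j$ such that
$$
a_k>\frac{d}{3}.
$$
By Remark~\ref{remark:partner}, there is an index $u$ such that $b_u=2a_k$
and $a_u<d/3$. The number $b_u$ is divisible by $g$. It is not a gap, since
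otherwise $a_u>d/3$ by Lemma~\ref{lemma:gap}. Thus $u\in K$. Moreover
$u\ne v$, because $g$ divides $a_k$ but not $a_l$. In particular, we have
$r\ge 3$. Note that neither $a_k$ nor $a_l$ lies in $S_J$, and that
\begin{equation}
\label{equation:four}
\ch\big(\{l,v,k,u\}\big)=2-\frac{a_u+a_v}{d}>\frac{4}{3}.
\end{equation}

\begin{lemma}
\label{lemma:three}
One has $r=3$.
\end{lemma}

\begin{proof}
Suppose that a number $a>d/3$ occurs exactly $m\ge 1$ times among the
weights indexed by $J$. By regularity and Remark~\ref{remark:partner},
there are at least $m$ indices $i$ such that $b_i=2a$. They lie in $K$, and
their weights are less than $d/3$. They differ from $u$ and $v$, because
$a\ne a_k$ and $a\ne a_l$. Different values of $a$ give different indices.

It follows that $(J\cup K)\setminus\{u,v\}$ contains at least $r$ indices
whose weights are at most $d/3$. By \eqref{equation:four}, we get
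$\ch(W)>(4+r)/3$. Hence $r\le 3$.
\end{proof}

Thus $K=\{u,v\}$. Put $B=\max(b_u,b_v)$. Every weight $a_j$ with $j\in J$
divides $b_u$ or $b_v$. The quotient is not $1$ by \eqref{equation:small},
and it is not $2$ because $a_j\ne a_k$ and $a_j\ne a_l$. Therefore
$a_j\le B/3$, and
$$
\ch(J)\ge 3-\frac{2B}{d}.
$$
One of the weights $a_u$ and $a_v$ equals $d-B$, and the other is less than
$d/3$. Using the equality in \eqref{equation:four}, we obtain
$$
\ch(W)\ge\ch(J)+\ch\big(\{l,v,k,u\}\big)
>\Big(3-\frac{2B}{d}\Big)+\Big(\frac{2}{3}+\frac{B}{d}\Big)
=\frac{11}{3}-\frac{B}{d}>\frac{8}{3}.
$$
This contradiction proves Theorem~\ref{theorem:main}.

The inequalities in Corollary~\ref{corollary:surfaces} say precisely that
$\ch(W)<8/3$. By Euler's identity, realizability is equivalent to the
existence of a quasismooth hypersurface of degree $d$. So the corollary
follows.

\section{Four weights}
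\label{section:four}

We now prove Theorem~\ref{theorem:four} and
Corollary~\ref{corollary:extremal}. Suppose that $n=4$ and
$\gcd(a_1,\ldots,a_4,d)=1$. Recall Sylvester's classical observation: if
$p$ and $q$ are coprime positive integers, then
\begin{equation}
\label{equation:Sylvester}
c\notin\Z_{\ge 0}p+\Z_{\ge 0}q
\iff
pq-c=ip+jq\ \text{for some integers}\ i,j\ge 1.
\end{equation}

\begin{lemma}
\label{lemma:shape}
If $W$ is a phantom, then $W=(pg,qg,z,w;z+pqg)$ up to the order of the
weights, where (A) and (B) hold. Conversely, no system of this form is
realizable.
\end{lemma}

\begin{proof}
Let $W$ be a phantom. By Lemma~\ref{lemma:reduction} and
Theorem~\ref{theorem:Saito}, the inequalities \eqref{equation:small} hold.
Let $J$ be a minimal obstruction. Since $|J\cup K|=2r-1\le 4$, we may
assume that $J=\{1,2\}$ and $K=\{3\}$. Write $a_1=pg$ and $a_2=qg$, where
$\gcd(p,q)=1$.

One has $\delta<b_3<d$ and $d\notin S_J$, so that $g$ does not divide $d$
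by Theorem~\ref{theorem:technical}(iv). In particular, $g\ge 2$, and $g$
divides neither $b_1$ nor $b_2$. By Theorem~\ref{theorem:technical}(iii),
the number $b_4$ is a gap. Write $b_4=cg$. Then (A) holds, and $c<pq$ by
\eqref{equation:Sylvester}.

By regularity both $a_1$ and $a_2$ divide $b_3$. Thus $b_3$ is a multiple
of $pqg$. Since $pqg>b_4>d/2$, we get $b_3=pqg$. Put $z=a_3$ and $w=a_4$.
Then
$$
d=z+pqg=w+cg.
$$
The number $\gcd(g,z)$ divides $d$ and all four weights, so it equals $1$.
This gives (B).

Conversely, let $W$ have this form. Then $g$ divides neither $b_1$ nor
$b_2$, and $b_4=cg\notin S_{\{1,2\}}$. Hence $\{1,2\}$ is an obstruction.
\end{proof}

Theorem~\ref{theorem:four} now follows from the next lemma.

\begin{lemma}
\label{lemma:regularity}
Let $W=(pg,qg,z,w;z+pqg)$, where (A) and (B) hold. Then $W$ is regular if
and only if (C), (D) and (E) hold.
\end{lemma}

\begin{proof}
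Both $z$ and $w$ are coprime to $g$, and
\begin{align}
\big(b_1,b_2,b_3,b_4\big)&\equiv g\cdot\big(p(q-1),\ q(p-1),\ pq,\ c\big)
\pmod z,\label{equation:mod-z}\\
\big(b_1,b_2,b_3,b_4\big)&\equiv g\cdot\big(c-p,\ c-q,\ pq,\ c\big)
\pmod w.\label{equation:mod-w}
\end{align}
Put $h=\gcd(z,w)$. Then $c\equiv pq\pmod h$ by (B).

Suppose that $W$ is regular. Then (D) follows from \eqref{equation:mod-z}.
The number $h$ divides two of the $b_i$. If it does not divide $pq$, then
it divides both $p(q-1)$ and $q(p-1)$. In this case it divides $p-q$, so it
is coprime to $pq$, and thus it divides $p-1$ and $q-1$. This gives (E).

By \eqref{equation:mod-w}, to obtain (C) it is enough to show that $w$ does
not divide $pq$. Assume that it does. Put $q'=\gcd(q,w)$, so that
$w\le pq'$. The number $q'$ divides $a_2$ and $a_4$, and hence it divides
some $b_i$ with $i\ne 3$. Thus $q'$ divides $c$ or $c-p$. Write
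$pq-c=ip+jq$ as in \eqref{equation:Sylvester}. Then $q'$ divides $i$ or
$i+1$, so that $q'\le 2i$. We get
$$
w\le 2ip<g(pq-c)=w-z,
$$
which is absurd.

Now suppose that (C), (D) and (E) hold. Let $m>1$ be an integer that
divides some weight. We check the condition of Remark~\ref{remark:regular}.
If $m$ divides $d$, there is nothing to prove, since $b_i\equiv-a_i\pmod m$.
This covers the case when $m$ divides $z$ and one of $a_1$ and $a_2$. The
remaining cases are as follows.
\begin{itemize}
\item If $m$ divides $a_1$ and $a_2$, then it divides $g$. So it divides
$b_3$ and $b_4$, and it divides neither $z$ nor $w$.
\item If $m$ divides exactly one weight, then it divides some $b_i$. For
$a_1$ and $a_2$ we take $b_3$. For $w$ and $z$ we use (C) and (D).
\item If $m$ divides only $z$ and $w$, then by (E) it divides either $b_3$
and $b_4$, or $b_1$ and $b_2$.
\item If $m$ divides only $w$ and one of $a_1$ and $a_2$, then it divides
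$b_3$. By (C), it also divides one of $b_1$, $b_2$ and $b_4$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:extremal}]
Let $W$ be as in Theorem~\ref{theorem:four}. By \eqref{equation:Sylvester},
one has $pq-c\ge p+q$, so that $w>p+q$ by (B). Since $c\ne p$ and $c\ne q$,
condition (C) then gives $w\le c$. Therefore
$$
\sum_{i=1}^{4}a_i=2w-g(pq-c-p-q)\le 2w,\qquad d=w+cg\ge 3w.
$$
Thus $\ch(W)=8/3$ if and only if
$$
g=2,\qquad w=c=pq-p-q,\qquad z=pq-3p-3q.
$$
For coprime $p$ and $q$ such that $z>0$, these values satisfy (A), (B) and
(C), because $z$ is odd. They satisfy (E) as well, because $z$ is coprime
to $2(p+q)$, and hence to $w$. Note that $z>0$ implies $p\ge 4$ and
$q\ge 4$.

It remains to impose (D). If $z$ divides $c$, then $z=1$. If $z$ divides
$pq$, then it divides $3(p+q)$, so that $z\in\{1,3\}$. In both cases $z$
divides $p$ or $q$. Hence, up to interchanging $p$ and $q$, condition (D)
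says that $z$ divides $p(q-1)$.

Suppose that $3$ does not divide $p$. Then $\gcd(z,p)=1$, so that $z$
divides $q-1$. As $z=(q-1)(p-3)-(2p+3)$, it also divides $2p+3$. The
inequality $z\le q-1$ reads $(p-4)(q-3)\le 11$. The solutions are
$$
(p,q)\in\Big\{(4,13),\ (4,23),\ (5,8),\ (5,14),\ (8,5),\ (13,4)\Big\}.
$$

Suppose that $p=3p_0$. Then $z=3z_0$, where $z_0=(q-1)(p_0-1)-(2p_0+1)$ is
coprime to $p_0$. Thus $z_0$ divides $q-1$ and $2p_0+1$. The inequality
$z_0\le q-1$ reads $(p_0-2)(q-3)\le 5$. The solutions are
$$
(p,q)\in\Big\{(6,7),\ (6,11),\ (9,5),\ (9,8),\ (15,4),\ (21,4)\Big\}.
$$
Altogether we get ten unordered pairs.
\end{proof}

\appendix

\section{Table}
\label{section:table}

Table~\ref{table:1} contains the phantoms of
Corollary~\ref{corollary:extremal}, ordered by degree. The weights are
written in increasing order, and the last column gives the parameters from
Theorem~\ref{theorem:four}. Examples of such small degree are within reach
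of the computer search in \cite{HeMa22}. What we claim as new is that the
list is complete.

\begin{longtable}{|c|c|c|}
\caption{Phantoms with four weights and central charge $8/3$}
\label{table:1}\\
\hline
$(a_1,a_2,a_3,a_4)$ & $d$ & $\{p,q\}$\\
\hline
\endhead
$(1,10,16,27)$ & $81$ & $\{5,8\}$\\
\hline
$(3,12,14,29)$ & $87$ & $\{6,7\}$\\
\hline
$(3,10,18,31)$ & $93$ & $\{5,9\}$\\
\hline
$(1,8,26,35)$ & $105$ & $\{4,13\}$\\
\hline
$(3,8,30,41)$ & $123$ & $\{4,15\}$\\
\hline
$(12,15,22,49)$ & $147$ & $\{6,11\}$\\
\hline
$(10,13,28,51)$ & $153$ & $\{5,14\}$\\
\hline
$(16,18,21,55)$ & $165$ & $\{8,9\}$\\
\hline
$(8,9,42,59)$ & $177$ & $\{4,21\}$\\
\hline
$(8,11,46,65)$ & $195$ & $\{4,23\}$\\
\hline
\end{longtable}

\end{document}
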